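\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\Per}{{\rm Per}}
\newcommand{\Pper}{P_{\rm per}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Minimizers, periodic points and positive recurrence]{Minimizers, periodic points and positive recurrence for countable Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a topologically transitive countable Markov shift and a potential with bounded distortion and finite pressure, we show that the level-2 large deviations rate function has at most one minimizer, and has one exactly when the potential is positive recurrent. For mixing shifts, we give necessary and sufficient conditions for weighted periodic points to equidistribute, to concentrate exponentially fast, and to satisfy the Large Deviation Principle. Every summable potential with bounded distortion meets all these conditions.
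\end{abstract}

\maketitle

\section{Introduction}

Large deviations estimates reduce questions on the convergence of measures to questions on the zeros of a function. Borel probability measures $\zeta_n$ on a metric space satisfy {\it the Large Deviation Principle} (LDP) with a lower semi-continuous {\it rate function} $J\geq0$ if
$$\varliminf_{n\to\infty}\frac1n\log\zeta_n(\G)\geq-\inf_{\G}J\quad\text{and}\quad\varlimsup_{n\to\infty}\frac1n\log\zeta_n(\mathcal K)\leq-\inf_{\mathcal K}J$$
for all open $\G$ and closed $\mathcal K$. The rate function is {\it good} if its sublevel sets are compact, and its zeros are called {\it minimizers}. If $J$ is good and has a single minimizer, then $\zeta_n$ {\it concentrates exponentially} there: the mass outside each neighborhood of the minimizer decays exponentially.

For mixing finite Markov shifts and H\"older potentials, Kifer \cite{Kif94} proved the level-2 LDP for weighted periodic points, and the only minimizer is the Gibbs state. Takahasi \cite{Tak19} extended the LDP to countable Markov shifts with strong connectivity and a Gibbs state. In \cite{Tak20} he proved that the minimizer is unique under three assumptions: the shift is finitely irreducible, the potential $\phi$ is summable with summable variations, and $\beta\phi$ is summable for some $\beta<1$. For finitely primitive shifts he deduced that all periodic points equidistribute. Recently, Iommi, Riquelme and Velozo \cite{IRV} treated periodic points in one cylinder of a general mixing shift. Their equidistribution theorem keeps an analogue of the third assumption and requires strong positive recurrence.

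We replace these sufficient conditions by necessary and sufficient ones. Theorem \ref{min} determines the minimizers, Theorem \ref{equi} determines when periodic points equidistribute, and Theorem \ref{ldp} determines when they satisfy the LDP.

\subsection{Thermodynamic formalism}
Let $X\subset S^{\mathbb N}$ be a one-sided topological Markov shift over a countably infinite alphabet $S$, with left shift $\sigma$. {\it We always assume that $X$ is topologically transitive.} Write $E^n$ for the set of admissible strings of $n$ symbols, $[\omega]$ for the cylinder of a string $\omega$, and $[K]=\bigcup_{a\in K}[a]$ for $K\subset S$. Put $\Per_n=\{x\in X\colon\sigma^nx=x\}$ and $S_n\phi=\sum_{i=0}^{n-1}\phi\circ\sigma^i$.

Let $\M$ be the space of Borel probability measures on $X$ with the weak*-topology. This topology is generated by the maps $\nu\mapsto\nu[\omega]$, because open sets are countable disjoint unions of cylinders. For a Borel function $\phi\colon X\to\mathbb R$, let $\M_\phi$ be the set of invariant $\nu\in\M$ with $\phi\in L^1(\nu)$. With $h$ denoting entropy, the {\it pressure} is
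$$P(\phi)=\sup\left\{h(\nu)+\int\phi\,d\nu\colon\nu\in\M_\phi\right\}.$$
When it is finite, set $F(\nu)=h(\nu)+\int\phi\,d\nu-P(\phi)$ on $\M_\phi$ and $F=-\infty$ elsewhere. The zeros of $F$ are the {\it equilibrium states}. The rate function of \cite{Tak19,Tak20} is
\begin{equation}\label{rf}
I(\nu)=-\inf_{\G\ni\nu}\sup_{\G}F,
\end{equation}
where $\G$ runs over the open neighborhoods of $\nu$ in $\M$.

We say $\phi$ has {\it bounded distortion} if
$$D(\phi)=\sup_{n\geq1}\,\sup_{\omega\in E^{n+1}}\,\sup_{x,y\in[\omega]}\bigl(S_n\phi(x)-S_n\phi(y)\bigr)<\infty.$$
This is a version of Bowen's condition \cite{Bow74}. It holds if $\phi$ has summable variations. It also holds if $\phi$ has a {\it Gibbs state}, that is, a measure $\nu\in\M$ for which $\nu[x_0,\ldots,x_{n-1}]/\exp(S_n\phi(x)-nP)$ is bounded away from $0$ and $\infty$ for some $P\in\mathbb R$. We do not require $\phi$ to be continuous or bounded above.

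For $a\in S$ let $Z_n(\phi,a)=\sum_{x\in\Per_n\cap[a]}e^{S_n\phi(x)}$, and let $Z_n^*(\phi,a)$ be the same sum restricted to those $x$ with $x_i\neq a$ for $0<i<n$. Following Sarig \cite{Sar01}, we call $\phi$ {\it recurrent at $a$} if $\sum_ne^{-nP(\phi)}Z_n(\phi,a)=\infty$, and {\it positive recurrent at $a$} if in addition $\sum_nne^{-nP(\phi)}Z^*_n(\phi,a)<\infty$. We say $\phi$ is {\it positive recurrent} if this holds at some $a$. We will see that it then holds at every $a$.

\subsection{Uniqueness of minimizer}
A measure $\nu\in\M$ is {\it Gibbs along loops at $a$} if there is $c\geq1$ such that
\begin{equation}\label{gibbs}
c^{-1}\leq\frac{\nu[x_0,\ldots,x_n]}{\exp(S_n\phi(x)-nP(\phi))}\leq c\quad\text{whenever $n\geq1$ and $x_0=x_n=a$.}
\end{equation}

\begin{theorem}\label{min}
Let $X$ be a transitive countable Markov shift, and let $\phi$ have bounded distortion and finite pressure.
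\begin{itemize}
\item[(a)] If $\phi$ is not positive recurrent, then $I$ has no minimizer.
\item[(b)] If $\phi$ is positive recurrent, then $I$ has exactly one minimizer $\mu_\phi$. It is ergodic, and it is the only invariant measure in $\M$ which is Gibbs along loops at every symbol.
\item[(c)] $I=-F$ on $\M_\phi$. In particular, a minimizer is an equilibrium state if and only if it integrates $\phi$.
\end{itemize}
\end{theorem}

For summable variations, $\mu_\phi$ is the Ruelle--Perron--Frobenius measure of \cite{Sar99,Sar01}, and the uniqueness of equilibrium states is due to Buzzi and Sarig \cite{BS03}. That uniqueness does not give (b), since minimizers may lie outside $\M_\phi$.

Part (c) says that $F$ is upper semi-continuous at each point of $\M_\phi$. Results of this kind were obtained in \cite{Tak20,Vel24,IRV} assuming $P(\beta\phi)<\infty$ for some $\beta<1$. Velozo \cite{Vel24} also treats sequences along which the integral of $\phi$ stays bounded below.

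\begin{remark}
Some control of distortion is necessary. Hofbauer \cite{Hof77} found a continuous $\phi_0$ on $\{0,1\}^{\mathbb N}$ with two equilibrium states. On the full shift over $\{0,1\}\times\mathbb N$, the uniformly continuous potential $\phi_0(x)-y_0$ then has two equilibrium states, and both are minimizers.
\end{remark}

\subsection{Weighted equidistribution}
Write $\delta_x^n=\frac1n\sum_{i=0}^{n-1}\delta_{\sigma^ix}$. For $A\subset X$ put
$$\Pi_n(A)=\sum_{x\in\Per_n\cap A}e^{S_n\phi(x)},\qquad p_{n,A}=\frac{1}{\Pi_n(A)}\sum_{x\in\Per_n\cap A}e^{S_n\phi(x)}\delta^n_x.$$
Let $\eta_n$ be the distribution of $x\mapsto\delta_x^n$ under $\Pi_n/\Pi_n(X)$. It is a probability measure on $\M$ with barycenter $p_{n,X}$. Whenever $p_{n,X}$ or $\eta_n$ appears in a statement, we assume $\Pi_n(X)<\infty$ for all large $n$, so that they are defined. Let $V_a$ be the set of points whose orbit meets $[a]$, and set
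$$\Pper(\phi)=\varlimsup_{n\to\infty}\frac1n\log\sum_{x\in\Per_n}e^{S_n\phi(x)}.$$

\begin{theorem}\label{equi}
Let $X$ be a topologically mixing countable Markov shift, let $\phi$ have bounded distortion and finite pressure, and let $a\in S$.
\begin{itemize}
\item[(a)] $p_{n,[a]}$ converges in $\M$ if and only if $\phi$ is positive recurrent. Otherwise it tends to zero on every cylinder.
\item[(b)] $p_{n,X}$ converges in $\M$ if and only if $\phi$ is positive recurrent and
\begin{equation}\label{avoid}
\lim_{n\to\infty}e^{-nP(\phi)}\,\Pi_n(X\setminus V_a)=0.
\end{equation}
\item[(c)] $\eta_n$ concentrates exponentially at some point of $\M$ if and only if $\Pper(\phi-\one_{[a]})<P(\phi)$.
\end{itemize}
In each case the limit is $\mu_\phi$.
\end{theorem}

The closest result to (a) is \cite[Theorem 1.2]{IRV}. It assumes summable variations, $\sup\phi<\infty$ and $P(\beta\phi)<\infty$ for some $\beta<1$. For $\Per_n\cap[a]$, and for its subsets carrying the full pressure, it gives equidistribution when $\phi$ is strongly positive recurrent and escape of mass when $\phi$ has no equilibrium state. Part (a) covers the case between these two and drops the assumptions on the size of $\phi$. Fiebig, Fiebig and Yuri \cite{FFY02} gave earlier sufficient conditions for periodic points in one cylinder.

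For locally constant potentials, (a) and (b) are close to classical renewal theory, and the convergence of periodic orbit measures was studied by Savchenko and Gurevich \cite{Sav95,GS98}. For $\phi=0$, see also Luo and Zhou \cite[Proposition 4.1]{LZ}.

\begin{remark}
The three conditions are different.

(i) Take $S=\mathbb N$ with transitions $0\to k$ and $k+1\to k$ for $k\geq0$. Let $\phi(x)=\log q_{x_1}$ on $[0]$ and $\phi=0$ elsewhere, for a probability vector $q_k\propto(k+1)^{-3}$. Then $Z_n^*(\phi,0)=q_{n-1}$, so $\phi$ is positive recurrent and $P(\phi)=P(\phi-\one_{[0]})=0$. Every periodic orbit meets $[0]$. Thus (b) holds and (c) fails.

(ii) Let $S$ consist of a symbol $0$ and the vertices of disjoint directed cycles, $2^\ell$ of them of length $\ell$ for each $\ell\geq1$. Consider a Markov chain $q$ which moves from a vertex to its successor or to $0$ with probability $1/2$ each, and from $0$ to each symbol with positive probability. Put $\phi(x)=\log q(x_0,x_1)$. Then $P(\phi)=0$ and the return time to $0$ has an exponential tail, but $\Pi_n(X\setminus V_0)=\sum_{\ell\mid n}\ell2^{\ell-n}\geq n$. Thus (a) holds and (b) fails, even though $\phi$ is strongly positive recurrent.
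\end{remark}

\subsection{The LDP for periodic points}
Here less regularity suffices. We allow uniform limits of functions with bounded distortion. These include all uniformly continuous functions whose oscillations on $2$-cylinders are uniformly bounded.

\begin{theorem}\label{ldp}
Let $X$ be a topologically mixing countable Markov shift, and let $\phi$ be a uniform limit of functions with bounded distortion, with $P(\phi)<\infty$. Then $\{\eta_n\}$ satisfies the LDP with some rate function if and only if
\begin{equation}\label{infty}
\inf\left\{\Pper(\phi-t\one_{[K]})\colon K\subset S\text{ finite},\ t>0\right\}=-\infty.
\end{equation}
In that case the rate function is $I$, and it is good.
\end{theorem}

This LDP was known for finitely primitive shifts with a Gibbs state \cite{Tak19}, and for the full shift under a hypothesis on an induced system \cite{Tak23}. For general mixing shifts, \cite{IRV} proves an upper bound for $\Per_n\cap[a]$ in a compactification of $X$, and \cite{IJV} proves level-1 results. Even when \eqref{infty} fails, $I$ governs the weight of periodic points in small neighborhoods, see \eqref{L} and \eqref{U}.

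\subsection{Summable potentials}
A function $\phi$ is {\it summable} if $\sum_{a\in S}\sup_{[a]}e^\phi<\infty$.

\begin{cor}\label{summable}
Let $X$ be a transitive countable Markov shift, and let $\phi$ be summable with bounded distortion. Then $I$ has a unique minimizer $\mu_\phi$, and any invariant Gibbs state equals $\mu_\phi$. If $X$ is mixing, then $\{\eta_n\}$ satisfies the LDP with the good rate function $I$, and $p_{n,X}\to\mu_\phi$.
\end{cor}

So the uniqueness and equidistribution theorems of \cite{Tak20} hold without finite irreducibility or primitivity, and without the summability of $\beta\phi$ for some $\beta<1$. A potential with a Gibbs state is summable, so the minimizer is also unique throughout the setting of \cite{Tak19}.

For example, let $\phi(x)=\log q_{x_0}$ on the full shift, where $(q_k)$ is a positive probability vector of infinite entropy. As noted in \cite{Tak20}, the Bernoulli measure is a minimizer but not an equilibrium state. It is nevertheless the only minimizer, and all periodic points equidistribute with respect to it.

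\section{Proofs of the main results}

Let $\mathcal C$ be the linear span of the constants and the indicator functions of cylinders. Its elements are bounded and have bounded distortion. Let $\M_0$ be the convex set of invariant measures in $\M$ which use only finitely many symbols. A function $\phi$ with bounded distortion is bounded on each $2$-cylinder, so $\M_0\subset\M_\phi$. We write $D=D(\phi)$, and $C$ for constants independent of $n$ and $k$.

A {\it path of length} $|\omega|=n\geq1$ is a string $\omega\in E^{n+1}$. Its weight is $W(\omega)=W_\phi(\omega)=\sup_{[\omega]}e^{S_n\phi}$. Paths are concatenated by overlapping a common end symbol, and we denote this operation by $*$. If $\omega=\omega^1*\cdots*\omega^j$, then
\begin{equation}\label{dist}
e^{-jD}\leq\frac{\exp S_{|\omega|}\phi(x)}{W(\omega^1)\cdots W(\omega^j)}\leq1\quad\text{for all }x\in[\omega].
\end{equation}
A {\it loop at $a$} is a path from $a$ to $a$. Repeating a loop $\omega$ gives a point $x_\omega$, and this is a bijection from the loops at $a$ of length $n$ onto $\Per_n\cap[a]$. Put $w(\omega)=\exp S_{|\omega|}\phi(x_\omega)$.

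For a finite set $K\subset S$, let $R^K_k$ be the set of paths $\omega_0\cdots\omega_n$ with $\omega_0,\omega_n\in K$ such that exactly $k$ of $\omega_1,\ldots,\omega_n$ lie in $K$. We write $R_k^a$ if $K=\{a\}$.

Everything rests on the next two theorems.

\begin{theorem}\label{dual}
Let $\phi$ have bounded distortion and let $a\in S$.
\begin{itemize}
\item[(a)] $Z_n(\phi,a)\leq e^{D+nP(\phi)}$ for all $n$, and
$$P(\phi)=\sup_{\nu\in\M_0}\left(h(\nu)+\int\phi\,d\nu\right)=\varlimsup_{n\to\infty}\frac1n\log Z_n(\phi,a).$$
\item[(b)] If $P(\phi)<\infty$, then \eqref{rf} is unchanged when $\sup_{\G}F$ is replaced by $\sup_{\G\cap\M_0}F$, and
$$I(\nu)=\sup_{\psi\in\mathcal C}\left(\int\psi\,d\nu-P(\phi+\psi)+P(\phi)\right)\quad\text{for all }\nu\in\M.$$
\item[(c)] If $P(\phi)<\infty$, then $I=-F$ on $\M_\phi$.
\end{itemize}
\end{theorem}

For regular potentials, (a) is Sarig's variational principle \cite{Sar99}, and the first assertion of (b) is a form of the pressure density in \cite{IJV}. The use of the dual formula follows \cite{Kif94,IRV}.

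\begin{theorem}\label{slope}
Let $\phi$ have bounded distortion with $P(\phi)=0$, and let $a\in S$. If $\phi$ is positive recurrent at $a$, there is an ergodic invariant $\mu^a\in\M$ which is Gibbs along loops at $a$. Otherwise put $\mu^a=0$. With this $\mu^a$ the following holds.
\begin{itemize}
\item[(a)] For every string $\omega$ starting with $a$ and every $\epsilon>0$,
$$P(\phi+t\one_{[\omega]})\leq t(\mu^a[\omega]+\epsilon)\quad\text{for all small }t>0.$$
\item[(b)] Suppose $\phi$ is positive recurrent at $a$ and $P(\phi-\one_{[a]})<0$. If $\psi\in\mathcal C$ and $\int\psi\,d\mu^a<0$, then $P(\phi+t\psi)\leq0$ for some $t>0$.
\end{itemize}
\end{theorem}

Part (a) is the key point. It is one-sided, and for this reason it needs neither strong positive recurrence nor integrability of $\phi$. We first derive Theorems \ref{min} and \ref{equi} from these two results. In the proofs of the main results we subtract a constant from $\phi$ so that $P(\phi)=0$.

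\subsection*{Proof of Theorem \ref{min}}
If $I(\nu)=0$, then Theorem \ref{dual}(b) gives $t\nu[\omega]\leq P(\phi+t\one_{[\omega]})$. By Theorem \ref{slope}(a),
\begin{equation}\label{dom}
\nu[\omega]\leq\mu^{\omega_0}[\omega]\quad\text{for every string }\omega.
\end{equation}
In particular, $\phi$ is positive recurrent at each symbol charged by $\nu$. This proves (a).

Suppose $\phi$ is positive recurrent at $a$, and let $\psi\in\mathcal C$. By \eqref{gibbs},
$$Z_n(\phi+\psi,a)\geq C^{-1}\int_{[a]\cap\sigma^{-n}[a]}e^{S_n\psi}\,d\mu^a.$$
By the ergodic theorem, $\varlimsup_n\mu^a([a]\cap\sigma^{-n}[a])>0$ and $S_n\psi/n\to\int\psi\,d\mu^a$ in measure. Hence $P(\phi+\psi)\geq\int\psi\,d\mu^a$, and so $I(\mu^a)=0$.

Every string occurs in a loop at $a$, so $\mu^a$ charges every cylinder. Applying \eqref{dom} to $\mu^a$ shows that $\phi$ is positive recurrent at every $b\in S$ and that $\mu^a\leq\mu^b$ on $[b]$. The ergodic measures $\mu^a$ and $\mu^b$ are therefore not mutually singular, so they are equal. Call this measure $\mu_\phi$. By \eqref{dom}, any minimizer is at most $\mu_\phi$ on all cylinders, and hence equals $\mu_\phi$.

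Let $\nu\in\M$ be invariant and Gibbs along loops at every symbol. By Poincar\'e recurrence, each cylinder in $[a]$ is, up to a $\nu$-null set, a disjoint union of cylinders of loops at $a$. So $\nu$ is bounded on $[a]$ by a multiple of $\mu_\phi$. Thus $\nu\ll\mu_\phi$, and ergodicity gives $\nu=\mu_\phi$. This proves (b). Part (c) is Theorem \ref{dual}(c). \qed

\begin{lemma}\label{crit}
Let $\phi$ have bounded distortion with $P(\phi)=0$. If $P(\phi-t\one_{[K]})<0$ for some finite $K$ and $t>0$, then $\phi$ is positive recurrent.
\end{lemma}
\begin{proof}
Suppose it is not, and let $\epsilon>0$. Convexity of pressure and Theorem \ref{slope}(a) give, for small $s>0$,
$$P(\phi+s\one_{[K]})\leq\max_{a\in K}P(\phi+s\#K\one_{[a]})\leq\epsilon s\#K.$$
By convexity again, $P(\phi-t\one_{[K]})\geq-\epsilon t\#K$. Letting $\epsilon\to0$ gives a contradiction.
\end{proof}

\subsection*{Proof of Theorem \ref{equi}}
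Put $z_n=Z_n(\phi,a)$. By \eqref{dist}, $z_{n+j}\geq e^{-2D}z_nz_j$, and mixing gives $z_n>0$ for all large $n$. Hence $\frac1n\log z_n\to0$. Each periodic orbit in $V_a$ meets $[a]$, so for $\psi\in\mathcal C$ and $\beta\in\mathbb R$,
\begin{equation}\label{cheb}
\Pi_n\{x\in V_a\colon S_n\psi(x)\geq\beta n\}\leq ne^{-\beta n}Z_n(\phi+\psi,a).
\end{equation}

Let $\mu=\mu_\phi$ if $\phi$ is positive recurrent, and $\mu=0$ otherwise. Fix a string $\omega$ and $\epsilon>0$, and take $t$ from Theorem \ref{slope}(a). Apply \eqref{cheb} at the symbol $\omega_0$, with $\psi=t\one_{[\omega]}$ and $\beta=t(\mu[\omega]+2\epsilon)$. Since $\delta_x^n[\omega]>0$ forces $x\in V_{\omega_0}$, we find that $\Pi_n\{x\colon\delta_x^n[\omega]\geq\mu[\omega]+2\epsilon\}$ decays exponentially. As $\Pi_n(A)\geq z_n$ for $A\in\{[a],V_a,X\}$, it follows that
\begin{equation}\label{upper}
\varlimsup_{n\to\infty}p_{n,A}[\omega]\leq\mu[\omega]\quad\text{for these $A$ and all }\omega.
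\end{equation}
So if $\phi$ is not positive recurrent, these measures tend to zero on cylinders and have no accumulation point in $\M$. If it is, then $\mu_\phi$ is their only possible accumulation point.

Assume now that $\phi$ is positive recurrent. By Khintchine's recurrence theorem, the integers $n$ with $\mu([a]\cap\sigma^{-n}[a])\geq\mu[a]^2/2$ have bounded gaps. By \eqref{gibbs}, $z_n$ is bounded away from zero along them. Every large integer is the sum of such an $n$ and an element $j$ of a fixed finite interval on which $z_j>0$. Therefore $\varliminf_nz_n>0$.

Each point of $\Per_n\cap V_a$ has the form $\sigma^jy$, with $y\in\Per_n\cap[\omega]$, $\omega\in R_1^a$ and $0\leq j<|\omega|\leq n$. For such $\omega$, \eqref{dist} and Theorem \ref{dual}(a) give $\Pi_n[\omega]\leq e^{2D}W(\omega)$. Hence, for finite $K$,
$$\Pi_n(V_a\setminus[K])\leq e^{2D}\sum|\omega|W(\omega),$$
where the sum is over those $\omega\in R_1^a$ that contain a symbol outside $K$. The sum over all of $R^a_1$ is finite by positive recurrence. Thus $\Pi_n(V_a)$ is bounded away from $0$ and $\infty$ for large $n$, and $p_{n,V_a}[K]\to1$ uniformly in large $n$ as $K\uparrow S$. The measures $p_{n,V_a}$ are invariant, so they form a tight sequence. So do the measures $p_{n,[a]}\leq(\Pi_n(V_a)/z_n)\,p_{n,V_a}$. By \eqref{upper}, both sequences converge to $\mu_\phi$. This proves (a).

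Put $\theta_n=\Pi_n(V_a)/\Pi_n(X)$. The measure $p_{n,X}-\theta_np_{n,V_a}$ is non-negative, has mass $1-\theta_n$ and vanishes on $[a]$. So $p_{n,X}\to\mu_\phi$ if and only if $\theta_n\to1$, which is equivalent to \eqref{avoid}. This proves (b).

For (c), suppose $\Pper(\phi-\one_{[a]})<0$. Then $\Pi_n(X\setminus V_a)$ decays exponentially, and $P(\phi-\one_{[a]})<0$ by Theorem \ref{dual}(a). By Lemma \ref{crit}, $\phi$ is positive recurrent. Apply Theorem \ref{slope}(b) to $\psi=\pm(\one_{[\omega]}-\mu[\omega])-\epsilon$, and then \eqref{cheb} to $t\psi$ with $\beta=t\epsilon$. We find that $\eta_n\{\nu\colon|\nu[\omega]-\mu[\omega]|\geq2\epsilon\}$ decays exponentially for every $\omega$ and $\epsilon$, as required.

Conversely, if $\eta_n$ concentrates exponentially at a point, then $p_{n,X}$ converges to that point. By (b), the point is $\mu_\phi$ and $\Pi_n(X)$ is bounded for large $n$. Hence
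$$\sum_{x\in\Per_n}e^{S_n(\phi-\one_{[a]})(x)}\leq\Pi_n(X)\left(e^{-n\mu[a]/2}+\eta_n\{\nu\colon\nu[a]\leq\mu[a]/2\}\right)$$
decays exponentially. \qed

\subsection*{Proof of Corollary \ref{summable}}
Put $s_a=\sup_{[a]}e^\phi$. Bounding $e^{S_n\phi}$ term by term gives
$$P(\phi-t\one_{[K]})\leq\Pper(\phi-t\one_{[K]})\leq\log\Bigl(e^{-t}\sum_{a\in K}s_a+\sum_{a\notin K}s_a\Bigr)\quad(t\geq0).$$
So $P(\phi)<\infty$, \eqref{infty} holds, and $\phi$ is positive recurrent by Lemma \ref{crit}. Theorem \ref{min} gives the unique minimizer.

An invariant Gibbs state $\nu$ with constant $P$ satisfies \eqref{gibbs} at every $a$, with $P$ in place of $P(\phi)$. Then $e^{-nP}Z_n(\phi,a)$ is comparable to $\nu([a]\cap\sigma^{-n}[a])$, whose upper limit lies in $(0,1]$. Hence $P=P(\phi)$ and $\nu=\mu_\phi$.

If $X$ is mixing, Theorem \ref{ldp}, proved below, gives the LDP with the good rate function $I$. So $\eta_n$ concentrates at $\mu_\phi$, and $p_{n,X}\to\mu_\phi$. \qed

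\subsection{Preliminaries}
It remains to prove Theorems \ref{dual}, \ref{slope} and \ref{ldp}. We induce on finite sets of symbols, as in Sarig's treatment of recurrence \cite{Sar01,Sar01b}. Put
$$P_a(\phi)=\varlimsup_{n\to\infty}\frac1n\log Z_n(\phi,a),\qquad Y_k^K(\phi)=\sum_{\omega\in R_k^K}W_\phi(\omega).$$
By \eqref{dist}, $Y^K_{k+l}\leq Y^K_kY^K_l$.

\begin{lemma}\label{count}
Let $\phi$ have bounded distortion, let $K$ be finite and let $a\in K$.
\begin{itemize}
\item[(a)] If $P_a(\phi)\leq0$, then $Y_k^a(\phi)\leq e^D$ and $Y_k^K(\phi)\leq Ck$ for all $k$.
\item[(b)] If $Y_1^K(\phi)<\infty$ and $Y_k^K(\phi)\leq1$ for some $k$, then $P_a(\phi)\leq0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Take finitely many elements of $R_k^a$, with total weight $v$ and lengths at most $N$. Their $j$-fold concatenations are distinct loops, so \eqref{dist} gives $(e^{-D}v)^j\leq\sum_{n=j}^{jN}Z_n(\phi,a)$. The right side grows at most subexponentially in $j$. Hence $v\leq e^D$.

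For each $b\in K$ fix a path from $a$ to $b$ and a path from $b$ to $a$. Attaching these paths maps $R_k^K$ into $\bigcup_{j\leq k+C}R_j^a$. This map is at most $(\#K)^2$-to-one and changes weights by a bounded factor. The second bound follows.

(b) Submultiplicativity gives $\sup_jY_j^K<\infty$, and $Z_n(\phi,a)\leq\sum_{j\leq n}Y_j^K$.
\end{proof}

Let $X_K$ be the invariant set of points which visit $[K]$ infinitely often. Let $\tau$ be the first return time to $[K]$, and let $T=\sigma^\tau$ on $[K]\cap X_K$. The cylinders of $R^K_k$ form a partition $\alpha_k$ of this set. We have $\alpha_k=\bigvee_{i=0}^{k-1}T^{-i}\alpha_1$, and $\alpha_1$ is a generator for $T$.

If $\nu\in\M$ is invariant and $\nu[K]>0$, then $\bar\nu=\nu(\,\cdot\mid[K])$ is $T$-invariant. The formulas of Kac and Abramov (see \cite{Abr59,Zwe05}) read
\begin{equation}\label{kac}
\int_{X_K}g\,d\nu=\nu[K]\int S_\tau g\,d\bar\nu\quad(g\in L^1(\nu)),\qquad h(\nu|_{X_K})=\nu[K]\,h(\bar\nu,T).
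\end{equation}
Here entropy is extended to finite invariant measures by $h(s\nu)=sh(\nu)$. It is then additive.

\subsection*{Proof of Theorem \ref{dual}}
Write $f(\nu)=h(\nu)+\int\phi\,d\nu$. Take finitely many loops at $a$ of length $n$, and let $v$ be the sum of their values of $w$. Concatenate them independently with probabilities $w(\omega)/v$, and average the resulting $\sigma^n$-invariant measure over $n$ shifts. This gives $\nu\in\M_0$ with $nf(\nu)\geq\log v-D$. Hence
$$Z_n(\phi,a)\leq\exp\Bigl(D+n\sup_{\M_0}f\Bigr),\qquad-\infty<P_a(\phi)\leq\sup_{\M_0}f\leq P(\phi).$$

To finish (a), we may assume that $P_a(\phi)$ is finite, and then that it is zero. For finite $K\ni a$ define
$$F_{K,k}(\nu)=\frac1k\sum_{\omega\in R^K_k}\nu[\omega]\log\frac{\nu[K]\,W(\omega)}{\nu[\omega]}\qquad(\nu\in\M),$$
where terms with $\nu[\omega]=0$ are zero. Each term is continuous in $\nu$ and is at most $W(\omega)$. These bounds are summable by Lemma \ref{count}(a), so $F_{K,k}$ is upper semi-continuous.

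Let $\nu\in\M_\phi$ with $\nu[K]>0$. Then
$$F_{K,k}(\nu)=\frac{\nu[K]}{k}\Bigl(H_{\bar\nu}(\alpha_k)+\sum_{\omega\in R_k^K}\bar\nu[\omega]\log W(\omega)\Bigr)\leq\frac{\nu[K]}{k}\log Y_k^K,$$
by Jensen's inequality. On $[\omega]$, the number $\log W(\omega)$ exceeds the $\bar\nu$-integrable function $\sum_{i<k}(S_\tau\phi)\circ T^i$ by an amount in $[0,D]$. So the last sum converges absolutely, and $H_{\bar\nu}(\alpha_k)<\infty$. Consequently $h(\bar\nu,T)$ is both the limit and the infimum of $H_{\bar\nu}(\alpha_k)/k$. By \eqref{kac} and Lemma \ref{count}(a),
\begin{equation}\label{approx}
f(\nu|_{X_K})=\inf_kF_{K,k}(\nu)=\lim_{k\to\infty}F_{K,k}(\nu)\leq0.
\end{equation}
This also holds, trivially, if $\nu[K]=0$.

As $K\uparrow S$ we have $\nu(X_K)\to1$. Moreover $h(\nu|_{X_K})\to h(\nu)$, because $h(\nu|_{X_K})\leq h(\nu)$ and
$$h_\nu(\alpha)\leq h(\nu|_{X_K})+(1-\nu(X_K))\log\#\alpha$$
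for every finite partition $\alpha$. Hence $f(\nu|_{X_K})\to f(\nu)$, and $f(\nu)\leq0$. This proves (a).

From now on let $P(\phi)=0$. For $\nu\in\M_\phi$ we have $f(\nu|_{X\setminus X_K})\leq0$, so \eqref{approx} gives $F(\nu)\leq F_{K,k}(\nu)$. Thus $F\leq F_{K,k}$ on $\M$, and upper semi-continuity yields $-I\leq F_{K,k}$. Letting $k\to\infty$ and then $K\uparrow S$, we obtain $-I\leq F$ on $\M_\phi$. The reverse inequality is immediate from \eqref{rf}. This proves (c).

Let $J$ be the supremum in (b), and let $I_0$ be given by \eqref{rf} with $\sup_{\G\cap\M_0}F$. The function $J$ is lower semi-continuous and $J\leq-F$, so $J\leq I\leq I_0$.

Let $\beta<I_0(\nu)$. There are strings $\omega^1,\ldots,\omega^d$ such that $-F(\nu')\geq\beta$ whenever $\nu'\in\M_0$ and $v(\nu')=(\nu'[\omega^i])_{i=1}^d$ is close to $v(\nu)$. The function
$$g(u)=\inf\{-F(\nu')\colon\nu'\in\M_0,\ v(\nu')=u\}\qquad(u\in\mathbb R^d)$$
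is non-negative, proper and convex. Its lower semi-continuous envelope is at least $\beta$ at $v(\nu)$. By (a), its Legendre transform is $t\mapsto P(\phi+\sum_it_i\one_{[\omega^i]})$. The Fenchel--Moreau theorem gives $J(\nu)\geq\beta$. Hence $J=I=I_0$. \qed

\subsection*{Proof of Theorem \ref{slope}}
We induce on $K=\{a\}$ and write $R=R_1^a$, $Y_k=Y_k^a$. We identify $[a]\cap X_K$ with $R^{\mathbb N}$, so that $T$ is the shift. By Lemma \ref{count}(a), $Y_k(\phi)\leq e^D$. By \eqref{dist}, $\phi$ is recurrent at $a$ if and only if $\sum_kY_k(\phi)=\infty$. Since pressure is convex, it suffices to prove the inequality in (a) for one $t>0$.
\medskip

\noindent{\it Case 1: $\phi$ is not recurrent at $a$.}
Then $Y_k(\phi)<1$ for some $k$, so $Y_k(\phi+t\one_{[a]})=e^{tk}Y_k(\phi)\leq1$ for small $t>0$. Lemma \ref{count}(b) and Theorem \ref{dual}(a) give $P(\phi+t\one_{[a]})\leq0$. This implies (a), as $\one_{[\omega]}\leq\one_{[a]}$.
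\medskip

\noindent{\it Case 2: $\phi$ is recurrent at $a$.}
Submultiplicativity forces $1\leq Y_k(\phi)\leq e^D$ for all $k$. We build a Gibbs measure for $T$ from periodic points, following Bowen \cite{Bow74}. Let $m_k$ be the probability measure giving $x_\omega$, $\omega\in R_k^a$, a mass proportional to $w(\omega)$. It is $T$-invariant. By \eqref{dist}, $m_k[\omega]/W(\omega)\in[e^{-3D},e^{3D}]$ for $\omega\in R_j^a$ and $j<k$. Since $Y_1(\phi)<\infty$, the sequence $\{m_k\}$ is tight in $R^{\mathbb N}$. An accumulation point $m$ is $T$-invariant and satisfies
\begin{equation}\label{m}
e^{-3D}\leq m[\omega]/W(\omega)\leq e^{3D}\quad\text{for every loop $\omega$ at $a$.}
\end{equation}

By \eqref{dist} and \eqref{m}, $m([\omega]\cap T^{-j}A)\geq C^{-1}m[\omega]m(A)$ for $\omega\in R_j^a$ and all Borel $A$, with $C$ depending only on $D$. If $T^{-1}A=A$, it follows that $m(B\cap A)\geq C^{-1}m(B)m(A)$ for all Borel $B$. Taking $B$ to be the complement of $A$ shows that $m$ is ergodic.

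By \eqref{m}, $\phi$ is positive recurrent at $a$ if and only if $\int\tau\,dm<\infty$. In that case the lift
$$\mu^a=\Bigl(\int\tau\,dm\Bigr)^{-1}\sum_{j\geq0}\sigma^j_*\bigl(m|_{\{\tau>j\}}\bigr)$$
is an ergodic invariant probability measure with $\mu^a(\,\cdot\mid[a])=m$. By \eqref{m}, it is Gibbs along loops at $a$.

\begin{lemma}\label{drift}
Let $\psi\in\mathcal C$ and $\Psi=S_\tau\psi$. Suppose that $\int e^{s\Psi}dm<\infty$ for some $s\in(0,1]$, and that $-\infty\leq\int\Psi\,dm<0$. Then $P(\phi+t\psi)\leq0$ for some $t>0$.
\end{lemma}
\begin{proof}
Put $\Psi_k=\sum_{i<k}\Psi\circ T^i$ and $B=e^{3D+D(\psi)}$. By \eqref{m}, for $0<t\leq1$,
\begin{equation}\label{moment}
B^{-1}\int e^{t\Psi_k}dm\leq Y_k(\phi+t\psi)\leq B\int e^{t\Psi_k}dm.
\end{equation}
For $t\leq s$ these quantities are finite when $k=1$, and hence for all $k$ by submultiplicativity.

Choose $M>0$ with $B\exp(M\int\Psi\,dm)<1$, and then $j$ with $M/j\leq s$. The function $g=\exp(M\Psi_j/j)$ is $m$-integrable. For $k=jl$, convexity of the exponential gives
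$$\exp(M\Psi_k/k)\leq\frac1l\sum_{i=0}^{l-1}g\circ T^{ij}.$$
The right sides are averages of identically distributed integrable functions, so they are uniformly integrable. By the ergodic theorem, $\Psi_k/k\to\int\Psi\,dm$ almost everywhere. Therefore
$$\lim_{l\to\infty}\int\exp(M\Psi_{jl}/(jl))\,dm=\exp\Bigl(M\int\Psi\,dm\Bigr).$$
Fix a large $k=jl$ and put $t=M/k$. Then \eqref{moment} gives $Y_k(\phi+t\psi)\leq1$ and $Y_1(\phi+t\psi)<\infty$. Lemma \ref{count}(b) and Theorem \ref{dual}(a) finish the proof.
\end{proof}

For (a), take $\psi=\one_{[\omega]}-\mu^a[\omega]-\epsilon$. Since $\omega$ starts with $a$, we have $\Psi\leq1-\epsilon\tau\leq1$. If $\int\tau\,dm=\infty$, then $\int\Psi\,dm=-\infty$. Otherwise $\int\Psi\,dm=-\epsilon/\mu^a[a]$ by \eqref{kac}. In both cases Lemma \ref{drift} gives $P(\phi+t\psi)\leq0$, which is the required inequality.

For (b), choose $r>0$ with $P(\phi-\one_{[a]}+r)\leq0$. By Lemma \ref{count}(a),
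$$\sum_{\omega\in R}W(\omega)e^{r|\omega|}=e\,Y_1(\phi-\one_{[a]}+r)<\infty,$$
so $\int e^{r\tau}dm<\infty$. We have $|\Psi|\leq\tau\sup|\psi|$ and $\int\Psi\,dm=\int\psi\,d\mu^a/\mu^a[a]<0$. Hence Lemma \ref{drift} applies. \qed

\subsection*{Proof of Theorem \ref{ldp}}
Changing $\phi$ uniformly by at most $\epsilon$ changes pressures by at most $\epsilon$, and changes $F$ and $I$ by at most $2\epsilon$. So Theorem \ref{dual}(b) and (c) remain valid for $\phi$, and $\frac1n\log Z_n(\phi+\psi,a)\to P(\phi+\psi)$ for all $\psi\in\mathcal C$. Let $P(\phi)=0$, and write $\widehat\Pi_n(\mathcal B)=\Pi_n\{x\colon\delta_x^n\in\mathcal B\}$ for $\mathcal B\subset\M$.

We use the following consequence of Kifer's LDP \cite{Kif94}. If $\Sigma$ is a mixing finite Markov shift, $\nu$ is an invariant probability measure on $\Sigma$ and $\G\ni\nu$ is open, then
$$\varliminf_{n\to\infty}\frac1n\log\#\{x\in\Per_n\cap\Sigma\colon\delta_x^n\in\G\}\geq h(\nu).$$
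Every $\nu\in\M_0$ is carried by such a $\Sigma\subset X$. The integral of $\phi$ is continuous on the invariant measures of $\Sigma$. Indeed, under bounded distortion it is within $D/n$ of $\frac1n\sum_{|\omega|=n}\nu[\omega]\log W(\omega)$, and continuity passes to uniform limits. We obtain:
\begin{itemize}
\item[$(\ast)$] if $\nu\in\M_0$, $\G\ni\nu$ is open and $\epsilon>0$, then for all large $n$ there is a finite set of at least $e^{n(h(\nu)-\epsilon)}$ points $x\in\Per_n$ with $\delta_x^n\in\G$ and $|\int\phi\,d\delta_x^n-\int\phi\,d\nu|<\epsilon$.
\end{itemize}
With Theorem \ref{dual}(b), this gives
\begin{equation}\label{L}
\varliminf_{n\to\infty}\frac1n\log\widehat\Pi_n(\G)\geq\sup_{\G\cap\M_0}F\geq-\inf_{\G}I\quad\text{for all open }\G.
\end{equation}
Given $\nu\in\M$, choose $a$ with $\nu[a]>0$. For $\psi\in\mathcal C$ and $\epsilon>0$, apply \eqref{cheb} to the neighborhood $\{\nu'\colon\nu'[a]>0,\ \int\psi\,d\nu'>\int\psi\,d\nu-\epsilon\}$. By Theorem \ref{dual}(b),
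\begin{equation}\label{U}
\inf_{\G\ni\nu}\varlimsup_{n\to\infty}\frac1n\log\widehat\Pi_n(\G)\leq-I(\nu).
\end{equation}

\noindent{\it Sufficiency of \eqref{infty}.}
Given $M>0$, choose $K\neq\emptyset$ and $t$ with $\Pper(\phi-t\one_{[K]})<-M$. The periodic points whose orbits avoid $[K]$ have total weight at most $e^{-Mn}$ for large $n$. The others have total weight at most $n\sum_{a\in K}Z_n(\phi,a)$. In particular, $\frac1n\log\Pi_n(X)\to0$.

Take $\phi'$ with bounded distortion and $\phi-1\leq\phi'\leq\phi$. Then $P(\phi')\leq0$ and $P(\phi'+M-t\one_{[K]})\leq0$. By Lemma \ref{count}(a), for all $k$,
$$Y_k^K(\phi'+M)=e^{tk}\,Y_k^K(\phi'+M-t\one_{[K]})<\infty,\qquad Y_k^K(\phi'-1)\leq Cke^{-k}.$$
Fix $k$ with $Cke^{-k}<1$. By dominated convergence, there is a finite $L\subset S$ with $Y_k^K(\phi'-1+M\one_{X\setminus[L]})\leq1$. Lemma \ref{count}(b) gives $P(\phi+M\one_{X\setminus[L]})\leq2$. Applying \eqref{cheb} at each $a\in K$, we obtain for every $j\geq1$
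$$\varlimsup_{n\to\infty}\frac1n\log\eta_n\{\nu\colon\nu(X\setminus[L])>1/j\}\leq\max\{-M,\,2-M/j\}.$$

As $M$ is arbitrary, there are finite sets $L_j$ with $\eta_n\{\nu\colon\nu(X\setminus[L_j])>1/j\}\leq e^{-jn}$ for all large $n$. After enlarging $L_j$, this holds for every $n$ for which $\eta_n$ is defined. The invariant measures with $\nu(X\setminus[L_j])\leq1/j$ for all $j\geq N$ form a compact set, whose complement has $\eta_n$-measure at most $2e^{-Nn}$. So $\{\eta_n\}$ is exponentially tight.

By \eqref{L} and \eqref{U}, $\{\eta_n\}$ satisfies the lower bound for open sets and the upper bound for compact sets, with rate function $I$. Exponential tightness extends the upper bound to closed sets and makes $I$ good \cite[Lemma 1.2.18]{DZ98}.
\medskip

\noindent{\it Necessity of \eqref{infty}.}
Suppose the LDP holds with a rate function $J$, and put $\gamma=\Pper(\phi)\geq0$. The lower bound of the LDP and \eqref{U} give $J\geq I+\gamma$. Since $\inf J=0$, we have $\gamma=0$. Thus
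\begin{equation}\label{closed}
\varlimsup_{n\to\infty}\frac1n\log\widehat\Pi_n(\mathcal K)\leq-\inf_{\mathcal K}I\quad\text{for all closed }\mathcal K.
\end{equation}
In particular,
$$\Pper(\phi-t\one_{[K]})\leq\max\Bigl\{-\frac t2,\ -\inf_{\nu[K]\leq1/2}I(\nu)\Bigr\}.$$
Assume \eqref{infty} fails. Then the last infimum is bounded above uniformly in $K$. Take finite sets $K_j\uparrow S$. By Theorem \ref{dual}(b), there are $\nu_j\in\M_0$ with $\nu_j[K_j]<2/3$ and $\inf_jF(\nu_j)>-\infty$. Fix $\nu_0\in\M_0$ with $h(\nu_0)>0$, and put $\rho_j=(\nu_0+\nu_j)/2$. The sequence $F(\rho_j)$ is bounded, and $\rho_j[K_j]<5/6$.

Apply $(\ast)$ to $\rho_j$ with $\G=\{\nu\colon\nu[K_j]<5/6\}$ and $\epsilon=1/j$. This gives periods $n_j\uparrow\infty$ and finite sets $A_j\subset\Per_{n_j}$ with
$$\frac1{n_j}\log\Pi_{n_j}(A_j)\geq F(\rho_j)-\frac2j.$$
Periodic measures have zero entropy, so Theorem \ref{dual}(c) gives, for $x\in A_j$,
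$$-I(\delta_x^{n_j})=\int\phi\,d\delta_x^{n_j}\leq F(\rho_j)-\frac{h(\nu_0)}2+\frac1j.$$

The set $\mathcal K_N=\{\delta_x^{n_j}\colon j\geq N,\ x\in A_j\}$ is closed. Indeed, each point of $\M$ has a neighborhood $\{\nu\colon\nu[K_i]>5/6\}$, which contains only finitely many of its elements. By \eqref{closed},
$$\varlimsup_{j\to\infty}F(\rho_j)\leq\sup_{j\geq N}\Bigl(F(\rho_j)+\frac1j\Bigr)-\frac{h(\nu_0)}2.$$
Letting $N\to\infty$ contradicts $h(\nu_0)>0$. \qed

\end{document}
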